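\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Engel structures of type III]{Sub-Riemannian Engel structures of
type III: a short proof of super-integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beschastnyi and Medvedev found a family of left-invariant sub-Riemannian
Engel structures whose normal geodesic flow is super-integrable and whose
abnormal geodesics are, for generic parameters, strict. We give a short
self-contained proof of their theorem. All first integrals other than the
Hamiltonian are taken to be right-invariant. Their commutativity then
follows from three one-line identities, and their independence from a
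single Poisson bracket.
\end{abstract}

\maketitle

\section{Introduction}

The normal geodesics of a sub-Riemannian manifold are described by a
Hamiltonian flow on its cotangent bundle. Montgomery~\cite{Mo} discovered
that this flow can miss some length minimizers, which are then called
\emph{strictly abnormal}. Liu and Sussmann~\cite{LS} showed that such
minimizers are common for distributions of rank two and occur even on Lie
groups. To study how they sit among the normal geodesics, one would like to
have homogeneous models in which the normal flow is integrable.

Such models were found by Beschastnyi and Medvedev~\cite{BM}. They form the
family called type~III in their classification of left-invariant Engel
structures. The proof of super-integrability in~\cite{BM} starts from a
quadratic integral of the vertical part of the geodesic equations, and adds
the central momentum and two right-invariant momenta. Independence is
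reduced by analyticity to the fibre over the identity. There the
right-invariant frame is differentiated in exponential coordinates, and a
minor of a $5\times8$ Jacobian matrix is evaluated.

That scheme had been used on unimodular three-dimensional groups by
Mashtakov and Sachkov~\cite{MS}. Liouville integrability in dimension three
was proved earlier by Kruglikov~\cite{Kr}, see also~\cite[Appendix~A]{KVL},
by means of a Casimir function or of two commuting right-invariant momenta.
Bolsinov and Bao~\cite{BB} derived it from the fact that the coadjoint
orbits are two-dimensional. Their result holds for groups of any dimension
with this property, and so bears on type~III as well. We use none of these
theorems.

The purpose of this note is to give a simpler proof of the theorem
of~\cite{BM}, for all values of the parameters at once. We look for the
integrals among functions of the right-invariant momenta
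$p_1,\dots,p_4$ only. Any such function is conserved, so nothing has to be
checked against the geodesic equations. Nor do we need a quadratic Casimir
function: a quadratic function commuting with the single momentum $p_2$ is
enough, and the energy of a linear oscillator provides one. Finally, the
$p_i$ are coordinates on every fibre, which makes independence visible
without analyticity, coordinates on the group or Jacobian minors.

The use of right-invariant momenta is classical, see~\cite{MF}. Our
independence argument is a pointwise form of the remark
in~\cite[Appendix~A]{KVL} that a left-invariant Hamiltonian depending only
on these momenta would be bi-invariant. The proof of strictness is the
computation of~\cite{BM}, reduced to the three equations that it needs, and
we claim no novelty for it. A sub-Finsler version of the strictness
criterion is given in~\cite{BZ}.

In Section~\ref{sec:structures} we introduce the structures and the two
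families of momenta. In Section~\ref{sec:flow} we treat the abnormal
geodesics and then prove the main result, Theorem~\ref{thm:main}.

\section{Engel structures of type III and their momenta}
\label{sec:structures}

Let $G$ be a four-dimensional Lie group and let $T_3,T_4,T_6$ be arbitrary
real numbers. The notation follows~\cite{BM}.

\begin{definition}
A left-invariant sub-Riemannian structure on $G$ is an \emph{Engel
structure of type III} if it has an orthonormal frame $X_1,X_2$ which is
part of a left-invariant frame $X_1,\dots,X_4$ satisfying
\begin{equation}\label{eq:alg}
\begin{aligned}
{}[X_1,X_2]&=X_3, & [X_2,X_3]&=T_6X_1+T_4X_2,\\
[X_1,X_3]&=X_4, & [X_2,X_4]&=T_4X_3,\\
[X_1,X_4]&=T_3X_3,\qquad & [X_3,X_4]&=-T_3T_6X_1-T_3T_4X_2+T_4X_4 .
\end{aligned}
\end{equation}
\end{definition}

The \emph{momentum} of a vector field $X$ is the function
$h_X(\lambda)=\langle\lambda,X\rangle$ on $T^*G$. We choose signs so that
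$\{h_X,h_Y\}=h_{[X,Y]}$ and so that the Hamiltonian vector field of a
function $f$ acts by $\vec f(\varphi)=\{f,\varphi\}$.

Let $Y_i$ be the image of $X_i$ under the inversion $q\mapsto q^{-1}$ of
$G$. Inversion is a diffeomorphism, so $Y_1,\dots,Y_4$ is again a frame
satisfying~\eqref{eq:alg}. This frame is right-invariant, and the flow of
$X_i$ consists of right translations, so $[X_i,Y_j]=0$. Put
\[
h_i=h_{X_i},\qquad p_i=h_{Y_i},\qquad i=1,\dots,4.
\]
Each of the quadruples $(h_i)$ and $(p_i)$ is thus a system of linear
coordinates on every fibre of $T^*G$, each obeys the
relations~\eqref{eq:alg} under the Poisson bracket, and
\begin{equation}\label{eq:lr}
\{h_i,p_j\}=0\qquad\text{for all } i,j.
\end{equation}

\section{Abnormal geodesics and integrability of the normal flow}
\label{sec:flow}

A \emph{geodesic} is a Lipschitz solution of
$\dot q=u_1X_1+u_2X_2$ whose speed $|u|$ is a positive constant and whose
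short arcs minimize length. The control $u=(u_1,u_2)$ is determined by the
curve. Equalities involving $u$ are understood for almost every $t$.

\begin{definition}
An \emph{extremal} over $q(t)$ is a Lipschitz trajectory
$\lambda(t)\in T^*_{q(t)}G$ of the time-dependent Hamiltonian
$u_1(t)h_1+u_2(t)h_2$ that is either
\begin{itemize}
\item \emph{normal}: $h_1=u_1$ and $h_2=u_2$ along $\lambda$; or
\item \emph{abnormal}: $h_1=h_2=0$ along $\lambda$, and $\lambda(t)\ne0$
for all $t$.
\end{itemize}
A geodesic is \emph{abnormal} if there is an abnormal extremal over it. It
is then \emph{strict} if there is no normal extremal over it.
\end{definition}

These are the two cases of the Pontryagin maximum principle~\cite{AS}.
Normal extremals are the trajectories of the Hamiltonian
\[
H=\tfrac12(h_1^2+h_2^2).
\]
By~\eqref{eq:alg}, an extremal of either kind satisfies
\begin{equation}\label{eq:ext}
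\dot h_1=-u_2h_3,\qquad \dot h_2=u_1h_3,\qquad
\dot h_3=u_1h_4+u_2(T_6h_1+T_4h_2).
\end{equation}

\begin{proposition}\label{prop:strict}
If $T_4\neq0$, then every abnormal geodesic is strict.
\end{proposition}

\begin{proof}
Along an abnormal extremal over the geodesic we have $h_1=h_2=0$. Since
$u\neq0$, the first two equations in~\eqref{eq:ext} give $h_3=0$, and the
third gives $u_1h_4=0$. The covector does not vanish, so $h_4\ne0$. Hence
$u_1=0$ and $u_2\neq0$.

Along a normal extremal over the same curve we would have $h_1=u_1=0$ and
$h_2=u_2$. The first equation in~\eqref{eq:ext} would give $h_3=0$, and the
third $T_4u_2^2=0$, a contradiction.
\end{proof}

Abnormal geodesics do exist. The flow of $\vec h_2$ preserves the set
$\{h_1=h_2=h_3=0,\ h_4\ne0\}$, so there is an abnormal extremal over every
integral curve of $X_2$, and short arcs of these curves minimize length
by~\cite{LS}. This fact is not needed for the theorem, which we now state.

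\begin{theorem}[Beschastnyi--Medvedev~\cite{BM}]\label{thm:main}
The normal flow of every Engel structure of type III is super-integrable:
there are five first integrals, independent on an open dense set of full
measure in $T^*G$, of which four commute pairwise and include $H$. If
$T_4\ne0$, all abnormal geodesics are strict.
\end{theorem}

Our four commuting integrals are $H$, $p_2$ and
\[
Z=p_4+T_4p_1-T_3p_2,\qquad E=p_3^2+T_6p_1^2+2T_4p_1p_2,
\]
and the fifth integral is $p_1$. The function $Z$ corresponds to the central
element found in~\cite{BM}. To see where $E$ comes from, note that along the
flow of $\vec p_2$ the momentum $p_2$ is constant, $\dot p_1=-p_3$, and
$\ddot p_1=-T_6p_1-T_4p_2$. This is a linear oscillator under a constant
force, and $E$ is twice its energy.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Commutativity.} By~\eqref{eq:lr}, every function of $p_1,\dots,p_4$
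commutes with $H$. So $p_1,p_2,E,Z$ are first integrals.
From~\eqref{eq:alg} we get
\begin{align*}
\{p_1,Z\}&=T_3p_3-T_3p_3=0,\\
\{p_2,Z\}&=T_4p_3-T_4p_3=0,\\
\{p_2,E\}&=2p_3(T_6p_1+T_4p_2)-2(T_6p_1+T_4p_2)p_3=0.
\end{align*}
By the Jacobi identity $Z$ also commutes with $p_3=\{p_1,p_2\}$, and
therefore with $E$. Thus $H,p_2,E,Z$ commute pairwise.

\emph{Independence.} The set $U=\{h_2h_3p_3\neq0\}$ meets each fibre in the
complement of at most three hyperplanes, so it is open, dense and of full
measure. At a point of $U$ the differentials $dp_1,dp_2,dE,dZ$ are
independent, because they are triangular in the independent covectors
$dp_1,dp_2,dp_3,dp_4$, with diagonal entries $1,1,2p_3,1$. All four vanish
on the vector $\vec h_1$ by~\eqref{eq:lr}, whereas
\[
dH(\vec h_1)=\{h_1,H\}=h_2h_3\neq0 .
\]
Hence $dH$ is not in their span, and the five integrals are independent
on $U$.

The last assertion of the theorem is Proposition~\ref{prop:strict}.
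\end{proof}

\begin{remark}
Three of the five integrals in~\cite{BM} commute with all the others. To
obtain this here, replace $E$ by $K=E-T_3p_2^2-2p_2Z$. This changes neither
the span of the differentials nor the commutativity of the four integrals,
and now
\[
\{p_1,K\}=2p_3(p_4+T_4p_1-T_3p_2-Z)=0.
\]
So $H,K,Z$ commute with all five integrals. The polynomial $K$ is a Casimir
function. Written in the variables $h_i$, it equals twice the quadratic
integral of~\cite{BM} plus $(T_6-T_3)H$.
\end{remark}

\begin{remark}
The form of $H$ entered the proof of integrability only through the bracket
$\{h_1,H\}$. For any smooth left-invariant Hamiltonian $\widetilde H$ on
$T^*G$, the functions $p_2,E,Z$ and $p_1$ are first integrals with the same
commutation properties. Together with $\widetilde H$ they are independent
wherever $p_3\neq0$ and $\{h_i,\widetilde H\}\neq0$ for some $i$.
\end{remark}

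\end{document}
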